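\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\norm}[1]{\left\lVert {#1} \right\rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sE}{{\mathcal{E}}}
\newcommand{\sK}{{\mathcal{K}}}
\newcommand{\ddbar}{i\partial\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{Smooth K\"ahler geodesics with real analytic endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Riemann surface with a real analytic K\"ahler form.
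Suppose that two real analytic K\"ahler potentials are joined by a smooth
geodesic.  If their difference is a Morse function, as it is generically, then
the geodesic is real analytic.  No arithmetic condition is needed at the saddle
points, although the Taylor series there involves small divisors.  Neither the
Morse condition nor the restriction on the dimension can be dropped.  We give
explicit real analytic potentials on the Riemann sphere whose geodesic is
smooth but not real analytic, and in every higher dimension we give such
potentials with Morse difference.  The main tool is a theorem of Malgrange type
for holomorphic curves defined on a sector.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, with
$\omega$ real analytic.  Suppose that two real analytic K\"ahler potentials are
joined by a $C^\infty$ geodesic of the Mabuchi metric.
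\emph{Must the geodesic be real analytic?}
The geodesic equation is degenerate elliptic at every point, so the classical
analyticity theorems do not apply.  We show that on a Riemann surface the answer
is yes for generic endpoints.  We also show that in general the answer is no,
in every dimension.

The geodesic equation was introduced by Mabuchi \cite{Mabuchi}, Semmes
\cite{Semmes} and Donaldson \cite{Don:sym}.  Any two potentials are joined by a
weak geodesic of class $C^{1,1}$, see Chen \cite{Chen} and Chu, Tosatti and
Weinkove \cite{CTW}.  Lempert and Vivas \cite{LV} and Darvas and Lempert
\cite{DL} proved that it need not be $C^2$.  Chen, Feldman and Hu \cite{CFH}
proved that for each finite $k$, sufficiently close potentials are joined by a
$C^k$ geodesic.  Hu \cite{Hu} then asked whether a highly differentiable
geodesic with smooth endpoints is smooth, and found a counterexample.  Our
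question concerns the next step, from smooth to real analytic.  Deleporte and
Zelditch \cite{DZ} conjectured that a loss of regularity at this step is the
rule: generic real analytic potentials should be joined by a Gevrey geodesic,
but not by a real analytic one.  Apart from symmetric cases where the equation
can be solved explicitly, we know of no earlier theorem or counterexample on
whether smoothness implies analyticity.

We begin with the definitions.  A \emph{potential} is a smooth real function
$\varphi$ on $X$ with $\omega+\ddbar\varphi>0$.  Given a real function $u$ on
$[0,1]\times X$, write locally $\omega=\ddbar\rho$ and $\Phi=\rho+u$.  A dot
denotes the derivative in $t\in[0,1]$.  We call $u$ a \emph{geodesic} if
\begin{equation} \label{eq:geod}
(\Phi_{z_j\bar{z}_k})>0
\quad\text{and}\quad
\ddot{\Phi}=\sum_{j,k}\Phi^{j\bar{k}}\,\dot{\Phi}_{z_j}\dot{\Phi}_{\bar{z}_k},
\end{equation}
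where $(\Phi^{j\bar{k}})$ is the inverse of the complex Hessian.  Its
\emph{endpoints} are $\varphi_0=u(0,\cdot)$ and $\varphi_1=u(1,\cdot)$, and its
\emph{velocity} is $H=\dot{u}(0,\cdot)$.  \emph{Smooth} means $C^\infty$.
Regularity of $u$ is always meant jointly in all variables and up to $t=0$ and
$t=1$.

\begin{thm} \label{mainthm}
Let $X$ be a compact Riemann surface with a real analytic K\"ahler form.  Let
$u$ be a smooth geodesic with real analytic endpoints $\varphi_0$ and
$\varphi_1$.

If $\varphi_1-\varphi_0$ is a Morse function, then $u$ is real analytic on
$[0,1]\times X$.  Without this hypothesis, $u$ is real analytic outside finitely
many level sets of $\dot{u}$.
\end{thm}

The Morse condition is open and dense.  Hence on a Riemann surface, the
geodesics between generic real analytic potentials cannot be Gevrey without
being real analytic, and the two predictions of \cite{DZ} cannot both hold.

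The difficulty lies at the saddle points of $H$, which are unavoidable in
positive genus.  If the Hamiltonian flow of $H$ has exponents $\pm\lambda$ at a
saddle, then computing the Taylor series of $u$ from the endpoints requires
division by the numbers $\sin k\lambda$.  These may be very small, or zero.  The
theorem says that the existence of a smooth solution is enough to make the
series converge.

The theorem can also be read as a statement about Levi-flat hypersurfaces.  The
graphs of $\partial\Phi(t,\cdot)$ sweep out such a hypersurface in a complex
surface, with the two real analytic graphs for $t=0$ and $t=1$ as its boundary.
In Stein manifolds of dimension at least three, Lebl \cite{Lebl} proved
analyticity of smooth compact Levi-flat hypersurfaces with generic real analytic
boundary.  Here the dimension is two, and the two parts of the boundary meet
over the critical points of $H$.

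Both the Morse condition and the condition $n=1$ are needed.  We give
$(\bP^1)^n$ the form $\omega=\sum\ddbar\log(1+\abs{z_j}^2)$.

\begin{thm} \label{counterthm}
\leavevmode
\begin{enumerate}[(i)]
\item Let
\begin{equation} \label{eq:phi}
\varphi(z)=\frac{\abs{z}^4}{(1+\abs{z}^2)^2}
+\frac{\abs{z}^2\Re z^2}{2(1+\abs{z}^2)^4}.
\end{equation}
For all small $\epsilon>0$, the real analytic potentials $0$ and
$\epsilon\varphi$ on $\bP^1$ are joined by a smooth geodesic.  It fails to be
real analytic exactly on $[0,1]\times\{0\}$.
\item For every $n\geq2$ there is a smooth geodesic on $(\bP^1)^n$ that is not
real analytic, although its endpoints are real analytic and their difference is
a Morse function.
\end{enumerate}
\end{thm}

The convergence results that we need are proved in \S\ref{section:conv}, and
\S\ref{section:fol} recalls the foliation attached to a geodesic.  Theorem
\ref{mainthm} is proved in \S\ref{section:level}.  A criterion for smoothness is
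given in \S\ref{section:smooth}, and we apply it in \S\ref{section:examples} to
obtain Theorem \ref{counterthm}.

\section{Two convergence theorems} \label{section:conv}

A function that is smooth on a half-line and satisfies a nontrivial analytic
equation is analytic at the endpoint.  Indeed it has finitely many branches, and
smoothness forces them to agree.  This is the argument for the boundary version
of Malgrange's theorem in \cite{Lebl}.  We need a version in which there may be
infinitely many branches.  The domain and the Phragm\'en--Lindel\"of argument
below come from Ilyashenko \cite{Ilyashenko}.  Kaiser \cite{Kaiser} combined them
with repeated reflection to study conformal maps at analytic corners.

Sectors are taken on the Riemann surface of the logarithm.  A function $\gamma$
on a sector \emph{has an expansion} if there is a formal power series
$\sum c_jx^j$ such that $\gamma(x)=\sum_{j<N}c_jx^j+O(\abs{x}^N)$ for every $N$.
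Suppose that $\gamma$ is holomorphic, and that $\gamma(ae^{i\theta})$ is smooth
in $(a,\theta)\in[0,r)\times[\theta_0,\theta_1]$.  Then $\gamma$ has an expansion,
since the equation $\partial_\theta\gamma=ia\partial_a\gamma$ shows that its
$j$th Taylor coefficient in $a$ is a multiple of $e^{ij\theta}$.

\begin{thm} \label{sectorthm}
Let $F$ be a germ of a biholomorphism of $(\C^N,0)$ such that $dF(0)$ is
diagonalizable with eigenvalues of modulus one.  Let $\gamma$ be a continuous map
from the sector $\{0<\abs{x}<r,\ \abs{\arg x}\leq\lambda\}$ to $\C^N$, holomorphic
inside, that has an expansion without constant term.  Suppose that
\begin{equation*}
\gamma(ae^{i\lambda})=F\bigl(\gamma(ae^{-i\lambda})\bigr)
\quad\text{for small $a>0$.}
\end{equation*}
Then near the vertex, $\gamma$ is the restriction of a map holomorphic in a
neighbourhood of $0\in\C$.
\end{thm}

\begin{proof}
Choose a norm for which $dF(0)$ is an isometry.  Then
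$\abs{F^{\pm1}(\zeta)}\leq\abs{\zeta}(1+C\abs{\zeta})$.  Hence for some $c>0$ and
all $m\in\Z$, the iterate $F^m$ is defined for
$\abs{\zeta}\leq c/(1+\abs{m})$ and satisfies
$\abs{F^m(\zeta)}\leq2\abs{\zeta}$ there.  Put
$\gamma(e^{2im\lambda}x)=F^m(\gamma(x))$.  The definitions agree on the common
rays of adjacent sectors.  As $\gamma(x)=O(\abs{x})$, we get a bounded holomorphic
map on a region $\abs{x}<c'/(1+\abs{\arg x})$.  It has an expansion on each of the
sectors.  Adjacent expansions agree on a ray, so they are all the same series.

Therefore
\begin{equation*}
D(v)=\gamma(e^{-v+2\pi i})-\gamma(e^{-v})
\end{equation*}
is bounded and holomorphic on a region $\Re v>C+\log(1+\abs{\Im v})$, and is
$O(e^{-kv})$ on the real axis for every $k$.  For large $A$, the map
$\eta\mapsto\eta+A\sqrt{1+\eta}$ takes the closed right half-plane into this
region.  Let $D_1$ be the composition of $D$ with this map.  Apply the
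Phragm\'en--Lindel\"of principle to $e^{k\eta}D_1(\eta)$, first in the two
quadrants and then in the half-plane.  We get
$\abs{e^{k\eta}D_1(\eta)}\leq\sup\abs{D_1}$ for all $k$, so $D=0$.  Thus $\gamma$
is single valued and bounded on a punctured disc.
\end{proof}

The second statement is the usual method of majorants.  We record it because
our equations will be overdetermined.

\begin{thm} \label{majorthm}
Let $E$ be a real analytic map between neighbourhoods of $0$ in two real Banach
spaces.  Suppose that $E(0)=0$ and $\norm{a}\leq C\norm{dE(0)a}$ for all $a$.  If
$a(\eta)=\sum_{k\geq1}a_k\eta^k$ is a formal series such that $E(a(\eta))$
converges, then $a(\eta)$ converges.
\end{thm}

\begin{proof}
Write $E(a(\eta))=\sum e_k\eta^k$, and let $MR^j$ bound the norm of the
$j$-linear term of $E$.  The coefficient $dE(0)a_k-e_k$ is a sum of terms of
degree at least two in $a_1,\ldots,a_{k-1}$.  By induction, $\norm{a_k}$ is at
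most the $k$th coefficient of the solution $A(\eta)$, $A(0)=0$, of
\begin{equation*}
A=C\Bigl(\sum\norm{e_k}\eta^k+\frac{MR^2A^2}{1-RA}\Bigr).
\end{equation*}
This solution converges by the implicit function theorem.
\end{proof}

We will also use a standard consequence of Artin's approximation theorem
\cite{Artin}.  If $R(\theta,\xi)$ is a nonzero convergent power series, where
$\theta$ is a single variable, then every formal series $\theta(\xi)$ without
constant term that satisfies $R(\theta(\xi),\xi)=0$ converges.  Indeed, $R$ has
only finitely many formal roots, and each is approximated to any order by
convergent roots.

\section{The Monge--Amp\`ere foliation} \label{section:fol}

In this section $n$ is arbitrary and $u$ is a $C^4$ geodesic.  The constructions
are due to Bedford and Kalka \cite{BK}, Semmes \cite{Semmes} and Donaldson
\cite{Don:sym,Don:discs}.

Let $\tau=t+is$ vary in the strip $\Sigma=\{0\leq t\leq1\}$, and regard $u$ as a
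function on $\Sigma\times X$ independent of $s$.  Then \eqref{eq:geod} says that
$\ddbar\Phi$ is semipositive of rank $n$.  Its kernel integrates to a foliation by
graphs of holomorphic maps $\Sigma\to X$, and the functions $\Phi_{z_j}$ are
holomorphic along the leaves.

Let $\tilde{u}$ be another solution with the same boundary values, possibly
defined only near one of its own leaves.  On that leaf $u-\tilde{u}$ is
subharmonic with boundary values zero.  If it is bounded, then
\begin{equation} \label{eq:compare}
u\leq\tilde{u}\quad\text{on the leaf of $\tilde{u}$.}
\end{equation}
In particular, a geodesic is determined by its endpoints.

Glue the cotangent bundles of the coordinate charts of $X$ by the translations
$\partial(\rho-\rho')$, where $\rho$ and $\rho'$ are local potentials of $\omega$.
We obtain a complex manifold $W$ over $X$, with local coordinates $(z,p)$ and
holomorphic symplectic form $\Omega=\sum dp_j\wedge dz_j$.  The equations
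$p_j=\Phi_{z_j}(t,z)$ define a maximally totally real submanifold
$\Lambda_t\subset W$.  The leaf through $(0,q)$ lifts to a holomorphic map
$\zeta_q\colon\Sigma\to W$, with $\zeta_q(t+is)\in\Lambda_t$.

Put $Z(t,q)=\zeta_q(t)$, and let $F_t(q)$ be its projection to $X$.  The map $Z$ is
$C^2$, and it is smooth if $u$ is.  Each $F_t$ is a diffeomorphism, and $F_0$ is
the identity.  Along $t=0$ the leaves follow the flow $\psi_s$ of a vector field
$V$.  Up to a constant factor, $V$ is the Hamiltonian field of $H$ with respect to
$\omega+\ddbar\varphi_0$.  Writing $dZ$ for the differential in $q$, we have
\begin{gather}
\zeta_q(t+is)=Z(t,\psi_s(q)),\qquad \dot{Z}=-i\,dZ(V), \label{eq:leaf}\\
\dot{u}(t,F_t(q))=H(q),\qquad
\Omega\bigl(\dot{Z},dZ(\cdot)\bigr)=\tfrac12\,dH. \label{eq:ham}
\end{gather}
For $n=1$, one checks \eqref{eq:ham} directly from the equations of the leaves,
$z'=-\dot{\Phi}_{\bar{z}}/(2\Phi_{z\bar{z}})$ and
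$p'=\frac12\dot{\Phi}_z+\Phi_{zz}z'$.

\begin{lemma} \label{critlemma}
Let $q$ be a critical point of $H$.  Then $\zeta_q$ is constant, and $q$ is a
critical point of $\varphi_1-\varphi_0$ with critical value $H(q)$.  If $q$ is
degenerate for $H$, it is degenerate for $\varphi_1-\varphi_0$.
\end{lemma}

\begin{proof}
The map $\zeta_q$ is constant on the imaginary axis, hence constant.  Its value
lies in $\Lambda_0\cap\Lambda_1$, so $q$ is critical for $\varphi_1-\varphi_0$.
The critical value is given by \eqref{eq:ham}.  If $e$ is a null vector of the
Hessian of $H$, then $d\psi_s(e)=e$.  So the derivative of $\zeta_q$ in the
direction $e$ is also constant.  It is tangent to both $\Lambda_0$ and
$\Lambda_1$, which means that $e$ is a null vector of the Hessian of
$\varphi_1-\varphi_0$.
\end{proof}

Now suppose that the endpoints are real analytic.  For $j=0,1$, let $\sigma_j$ be
the antiholomorphic involution of a neighbourhood of $\Lambda_j$ that fixes
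$\Lambda_j$.  The formulas
\begin{equation} \label{eq:reflect}
\zeta_q(-\bar{\tau})=\sigma_0(\zeta_q(\tau)),\qquad
\zeta_q(2-\bar{\tau})=\sigma_1(\zeta_q(\tau))
\end{equation}
extend the leaves holomorphically to a wider strip.  Suppose that $\zeta_q$
depends smoothly on $q$ in the uniform norm on compact subsets of $\Sigma$.  Then
by Cauchy's formula the extension is smooth in $(\tau,q)$.

\section{Analyticity near a level set} \label{section:level}

We prove the following more precise form of Theorem \ref{mainthm}.

\begin{thm} \label{levelthm}
Let $X$ be a compact Riemann surface, and let $u$ be a smooth geodesic with real
analytic endpoints.  Let $\Gamma$ be a connected component of a level set of $H$.
Suppose that all critical points of $H$ on $\Gamma$ are nondegenerate.  Then $u$
is real analytic near the set
$K'=\{(t,F_t(q))\mid 0\leq t\leq1,\ q\in\Gamma\}$.
\end{thm}

Together with Lemma \ref{critlemma}, this gives the first assertion of Theorem
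\ref{mainthm}.  It also gives the second, because the real analytic function
$\varphi_1-\varphi_0$ has finitely many critical values.

Subtracting a multiple of $t$ from $u$, we assume that $H=0$ on $\Gamma$.  Near
each point of $\Gamma$ the zero set of $H$ is an arc, two crossing arcs, or a
single point.  The last case occurs at a local extremum, and then $\Gamma$ is that
point.  Put $K=[0,1]\times\Gamma$.

For $\kappa=(t,q)$, let $\hat{H}_\kappa$ be the formal holomorphic power series at
$Z(\kappa)$ whose composition with $Z(t,\cdot)$ is the Taylor series of $H$ at
$q$.  It exists and is unique since $\Lambda_t$ is maximally totally real.  Its
coefficients are smooth functions of $\kappa$.  The plan is to show that these
series converge for $\kappa\in K$, to build a real analytic solution from them,
and to compare this solution with $u$.

Let $C$ be a complex curve in $W$ with reduced local equation $w=0$.  A
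\emph{formal function along $C$} is a section of the sheaf
$\varprojlim\mathcal{O}/(w^k)$ on $C$.  If $C=\{y=0\}$, it is a series
$\sum H_k(x)y^k$ whose coefficients are holomorphic on a common domain.  If
$C=\{xy=0\}$, it is a series in $x,y$ that has this form along each axis.  On a
connected curve, a formal function is determined by its Taylor series at one
point.

Let $A$ and $A'$ be formal series at two points of $W$.  A \emph{move} from $A$ to
$A'$ is a germ of a diffeomorphism $g$ taking the first point to the second, that
is either holomorphic with $A'\circ g=A$, or antiholomorphic with
$A'\circ g=\bar{A}$.

\begin{lemma} \label{locallemma}
For each $\kappa=(t,q)\in K$ there are a complex curve $C_\kappa$ through
$Z(\kappa)$ and a formal function $\hat{H}$ along it with the following
properties.
\begin{enumerate}[(i)]
\item The curve is a smooth disc if $dH(q)\neq0$.  Otherwise it consists of two
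smooth discs crossing transversally at $Z(\kappa)$.  The function $\hat{H}$ is a
unit times a reduced equation of $C_\kappa$.
\item For $\kappa'\in K$ near $\kappa$, the point $Z(\kappa')$ lies on $C_\kappa$,
and the Taylor series of $\hat{H}$ there is $\hat{H}_{\kappa'}$.
\item Let $A$ be the Taylor series of $\hat{H}$ at a smooth point of $C_\kappa$.
If $q$ is not a local extremum, there is a move from $A$ to $\hat{H}_{\kappa'}$ for
some $\kappa'\in K$.  If $q$ is a local extremum, there are moves from $A$ to the
Taylor series of $\hat{H}$ at points of $C_\kappa$ arbitrarily near $Z(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $dH(q)\neq0$.  Take a smooth arc $q(h)$ through $q$ with $H(q(h))=h$,
and put $\Psi(\tau,h)=\zeta_{q(h)}(\tau)$.  The Taylor coefficients of $\Psi$ in
$h$ are holomorphic in a common disc about $\tau=t$.  By \eqref{eq:ham},
$\Omega(\partial_\tau\Psi,\partial_h\Psi)=\frac12$.  So the Taylor series of $\Psi$
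can be inverted along the image $C_\kappa$ of a small disc under $\zeta_q$.  Let
$\hat{H}$ be the $h$-component of the inverse.  Then (i) is clear, and (ii)
follows from \eqref{eq:leaf}.  By \eqref{eq:reflect}, one of the identity,
$\sigma_0$ and $\sigma_1$ is the move needed in (iii).

Now let $q$ be a critical point, and let $P=Z(t,q)$, which does not depend on $t$.
Let $\hat{Z}_t$ be the complexified Taylor series of $Z(t,\cdot)$ at $q$.  By
\eqref{eq:leaf}, $\hat{Z}_t=\hat{Z}_0\circ\exp(-itV)$.  Since $VH=0$, the series
$\hat{H}_{(t,q)}$ does not depend on $t$.  We denote it by $\hat{H}_P$.  Both
$\sigma_0$ and $\sigma_1$ are moves from $\hat{H}_P$ to itself.  As in Moser and
Webster \cite{MW}, we consider the holomorphic germ
$f=\sigma_1\circ\sigma_0$ at $P$.  Formally,
\begin{equation} \label{eq:f}
f=\hat{Z}_0\circ\exp(-2iV)\circ\hat{Z}_0^{-1}.
\end{equation}

We will use the following computation twice.  Suppose that
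\begin{equation} \label{eq:fform}
f(x,y)=\bigl(\mu x+O(y),\ m(x)y+O(y^2)\bigr)
\end{equation}
near the disc $\{\abs{x}<r,\ y=0\}$, where $\abs{\mu}\leq1$ and $m$ has no zeros.
If $\sum_{k\geq1}H_k(x)y^k$ is invariant under $f$, then
\begin{equation} \label{eq:coeff}
m(x)^kH_k(\mu x)=H_k(x)+g_k(x).
\end{equation}
Here $g_k$ is holomorphic for $\abs{x}<r$ as soon as $H_1,\ldots,H_{k-1}$ are.

\emph{Extrema.}  The eigenvalues of $V$ at $q$ are nonzero and imaginary.  By
\eqref{eq:f}, those of $df(P)$ are $\mu$ and $1/\mu$ with $0<\mu<1$.  This is the
hyperbolic situation of Moser \cite{Moser}.  Take the holomorphic stable and
unstable curves of $f$ as the axes, with coordinates that linearize $f$ on each.
The invariant series $\hat{H}_P$ vanishes on both axes, and its coefficients $H_k$
solve \eqref{eq:coeff} formally.  Fix $r'<r$.  The operator
$g\mapsto m^kg(\mu\,\cdot)$ is a contraction on the bounded holomorphic functions
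on $\abs{x}<r'$ that vanish to sufficiently high order at $0$.  Subtracting a
Taylor polynomial from $H_k$, we see by induction that each $H_k$ converges for
$\abs{x}<r$.  The same holds along the other axis, using $f^{-1}$.  Let $C_\kappa$
be the union of small discs in the axes.  Then (i) holds because the quadratic
part of $\hat{H}_P$ is nondegenerate, and (ii) is trivial.  The iterates of $f$ and
$f^{-1}$ give (iii).

\emph{Saddles.}  Let $\pm\lambda$, $\lambda>0$, be the eigenvalues of $V$.  By
\eqref{eq:f}, $df(P)$ is diagonalizable with eigenvalues $e^{\mp2i\lambda}$.
Consider one half of the stable curve of $q$.  Parametrize it smoothly by
$a\in[0,r)$ so that $\psi_s(a)=e^{-\lambda s}a$.  By \eqref{eq:leaf}, the formula
\begin{equation*}
\gamma(ae^{i\lambda t})=Z(t,a)
\end{equation*}
defines a holomorphic map on the sector $0\leq\arg x\leq\lambda$, smooth in polar
coordinates.  Extend it to $\abs{\arg x}\leq\lambda$ by
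$\gamma(\bar{x})=\sigma_0(\gamma(x))$.  It has an expansion, and
$\gamma(ae^{i\lambda})=f(\gamma(ae^{-i\lambda}))$.  By Theorem \ref{sectorthm},
$\gamma$ is holomorphic at $0$.  Also $\gamma'(0)\neq0$.  Shrinking $r$, choose
coordinates in which $\gamma(x)=(x,0)$.  On this disc $\sigma_0$ and $\sigma_1$ act
by $x\mapsto\bar{x}$ and $x\mapsto\mu\bar{x}$, where $\mu=e^{2i\lambda}$.  Hence
\eqref{eq:fform} holds, with $\abs{m(0)}=1$.

By the first part of the proof, the series $\hat{H}_{(t,a)}$ for $a>0$ make up a
formal function $\hat{H}=\sum_{k\geq1}H_k(x)y^k$ over the sector
$0\leq\arg x\leq\lambda$.  Extend it to $\abs{\arg x}\leq\lambda$ as the conjugate
of $\hat{H}\circ\sigma_0$.  The coefficients of $\hat{H}_{(t,a)}$ are smooth up to
$a=0$, so each $H_k$ has an expansion.  Since $\sigma_1$ conjugates $\hat{H}$ along
the ray $\arg x=\lambda$, equation \eqref{eq:coeff} holds for $\arg x=-\lambda$.

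Assume that $H_1,\ldots,H_{k-1}$ are holomorphic for $\abs{x}<r$.  Apply Theorem
\ref{sectorthm} to the map $x\mapsto(x,x^2H_k(x))$ and the germ
\begin{equation*}
F(x,v)=\bigl(\mu x,\ \mu^2m(x)^{-k}(v+x^2g_k(x))\bigr),
\end{equation*}
whose linear part is diagonal and unitary.  As $H_k$ is bounded at the vertex, it
is holomorphic near $0$.  Equation \eqref{eq:coeff} continues $H_k$ along every
path in $0<\abs{x}<r$.  The continuation is single valued near $0$, so $H_k$ is
holomorphic for $\abs{x}<r$.

We now have a formal function along the whole disc.  By continuity its Taylor
series at $P$ is $\hat{H}_P$, so the disc is one of the two formal branches of
$\{\hat{H}_P=0\}$.  The other half of the stable curve gives a disc with the same
tangent.  It therefore gives the same disc and the same formal function.  The two
halves of the unstable curve give the other branch, with $f^{-1}$ in place of $f$.
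Let $C_\kappa$ be the union of the two discs.  Then (i) and (ii) hold.  Finally, a
finite composition of the reflections $x\mapsto\bar{x}$ and
$x\mapsto\mu\bar{x}$ takes any point of the disc into the sector
$0\leq\arg x\leq\lambda$.  This proves (iii).
\end{proof}

The next lemma gives convergence transversally to the curves.  Its proof adapts
the method that Kodaira and Spencer \cite{KS} and Ueda \cite{Ueda} used for compact
divisors; see Koike \cite{Koike} for curves with nodes.  Our curves are not
compact, and property (iii) takes the place of compactness.

\begin{lemma} \label{convlemma}
There is a real formal series $\chi$, with $\chi(0)=0$ and $\chi'(0)\neq0$, such
that $\chi(\hat{H}_\kappa)$ converges to a holomorphic function $G_\kappa$ for every
$\kappa\in K$.  For $\kappa'\in K$ near $\kappa$, the germ of $G_\kappa$ at
$Z(\kappa')$ is $G_{\kappa'}$.
\end{lemma}

\begin{proof}
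At each $Z(\kappa)$ choose coordinates $(x,y)$ in which the $d$ branches of
$C_\kappa$ are graphs over $x$, where $d$ is $1$ or $2$.  Restrict them to a closed
disc $\abs{x}\leq r$ so small that they meet only at the origin, and so that
everything is defined on a larger disc.  By compactness of $K$, we get finitely
many such curves $C_\alpha$ and an open cover $O_\alpha$ of $K$, such that (ii) holds
on $O_\alpha$ and $Z(O_\alpha)$ lies in the interior of $C_\alpha$.  If $\Gamma$ is an
extremum we use a single curve.  We may assume that $C_1$ is centered on
$\Lambda_0$, and that $\Lambda_0=\R^2$ in its coordinates.

Let $w_\alpha$ be the Weierstrass polynomial of $C_\alpha$.  Let $B_\alpha$ be the
Banach space of polynomials in $y$ of degree less than $d$, with coefficients
continuous for $\abs{x}\leq r$ and holomorphic inside.  The roots of $w_\alpha$ are
distinct for $\abs{x}=r$, so the supremum over $\partial C_\alpha$ is an equivalent
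norm.  Put $B=\bigoplus B_\alpha$.  Repeated Weierstrass division and (i) give a
unique expansion
\begin{equation} \label{eq:ueda}
w_\alpha=\sum_{k\geq1}a_{\alpha,k}\hat{H}^k,\qquad a_{\alpha,k}\in B_\alpha,
\end{equation}
in which $a_{\alpha,1}$ has no zeros on $C_\alpha$.  Let $a(h)=\sum a_kh^k$ be the
corresponding formal arc in $B$, with $h$ real.  Then $w_\alpha-a_\alpha(h)$ is a unit
times $\hat{H}-h$.  Put $\ell(a)=a_1(0,0)$, the value at the center of $C_1$, and
$\chi(h)=\ell(a(h))$.  This series is real by the choice of coordinates for $C_1$,
and $\chi'(0)\neq0$.

A move between Taylor series of $\hat{H}$ takes curve to curve.  By the identity
theorem it remains a move at nearby points of the curve.  Hence by (iii) we can
cover each $\partial C_\alpha$ by finitely many closed arcs $A_g$, each carrying a
move $g$ that takes it into the interior of some $C_\beta$.  Whenever two distinct
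sets $O_\alpha$ and $O_\beta$ meet, choose $\kappa=(t,q)$ in their intersection with
$dH(q)\neq0$.  Add to the list the identity move from $C_\alpha$ to $C_\beta$, with
$A_g=\{Z(\kappa)\}$.

For $Q\in A_g\subset C_\alpha$ and small $a\in B$, let $Q(a)$ be the zero of
$w_\alpha-a_\alpha$ near $Q$ with the same $x$-coordinate.  Define
\begin{equation*}
E_g(a)(Q)=(w_\beta-a_\beta)\bigl(g(Q(a))\bigr).
\end{equation*}
Since $a_\beta$ is evaluated only near interior points, $E_g$ is a real analytic map
from a neighbourhood of $0\in B$ to the continuous functions on $A_g$.  Along the
formal arc $Q(a(h))$ we have $\hat{H}=h$.  As $g$ is a move and $h$ is real, the
same holds along $g(Q(a(h)))$.  Thus $E_g(a(h))=0$.

Let $E$ consist of all the $E_g$ together with $\ell$.  We claim that $dE(0)$ is
bounded below.  For $a\in B$, let $b_\alpha$ be the function
$a_\alpha/a_{\alpha,1}$ on $C_\alpha$.  Since $dw_\alpha=a_{\alpha,1}\,d\hat{H}$ on
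$C_\alpha$,
\begin{equation} \label{eq:lin}
\bigl(dE_g(0)a\bigr)(Q)=a_{\beta,1}(g(Q))\,\bigl(b_\alpha(Q)-b_\beta(g(Q))\bigr),
\end{equation}
where $b_\alpha(Q)$ is replaced by its conjugate if $g$ is antiholomorphic.  The
arcs cover the boundaries, so
\begin{equation*}
\norm{a}\leq C\norm{dE(0)a}+C\max_g\sup_{g(A_g)}\abs{a_\beta}.
\end{equation*}
Restriction to the sets $g(A_g)$ is compact by Montel's theorem.  It is therefore
enough to prove that $dE(0)$ is injective.

Suppose $dE(0)a=0$, and let $M$ be the largest value of all the $\abs{b_\alpha}$.
It is attained on a boundary.  By \eqref{eq:lin} it is then attained in the
interior of some $C_\beta$.  As $C_\beta$ is connected, $b_\beta$ is constant of
modulus $M$.  The identity moves carry this interior maximum to the neighbouring
curves.  Since $K$ is connected, $\abs{b_1}\equiv M$.  But $\ell(a)=0$, so $M=0$ and
$a=0$.  The claim is proved.

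Now substitute $h=\chi^{-1}(\eta)$.  Then $E(a(h))=(0,\eta)$, and Theorem
\ref{majorthm} shows that $a(\chi^{-1}(\eta))$ converges.  By the implicit function
theorem, the equation $w_\alpha=a_\alpha(\chi^{-1}(\eta))$ has a holomorphic solution
$\eta=G$ near the interior of $C_\alpha$, vanishing on $C_\alpha$.  By
\eqref{eq:ueda}, its Taylor series along $C_\alpha$ is $\chi(\hat{H})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levelthm}]
We first show that $\nu=\chi^{-1}$ converges.  Fix $q\in\Gamma$, and let $\xi$ be a
variable point of $X$ near $q$.  The germs $G_{(t,q)}$ are analytic continuations
of one another along the path $Z(t,q)$.  We denote them by $G$, and define a
holomorphic vector field $Y$ by $\Omega(Y,\cdot)=\frac12dG$.  As formal series in
$\xi$ at $q$, we have $\nu(G(Z(t,\xi)))=H(\xi)$.  Put
\begin{equation*}
\theta(\xi)=\nu'\bigl(G(Z(0,\xi))\bigr).
\end{equation*}
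The tangent space of $\Lambda_t$ spans that of $W$ over $\C$.  Hence
\eqref{eq:ham} gives $\dot{Z}=\theta\,Y(Z)$ as formal series in $\xi$, that is,
\begin{equation} \label{eq:flow}
Z(t,\xi)=\exp\bigl(t\theta(\xi)Y\bigr)\bigl(Z(0,\xi)\bigr).
\end{equation}

Let $k$ be holomorphic coordinates at $Z(1,q)$ in which $\Lambda_1=\R^2$.  The map
\begin{equation*}
R(\theta,\xi)=\Im k\bigl(\exp(\theta Y)(Z(0,\xi))\bigr)
\end{equation*}
is real analytic near $(\nu'(0),q)$, and $R(\theta(\xi),\xi)=0$.  By
\eqref{eq:leaf}, the derivative $\partial_\theta R$ along this formal root equals
$-\theta^{-1}dk(dZ(V))$.  This series is not zero, since $V$ has a nonzero
$1$-jet at $q$.  So some component of $R$ is not identically zero, and
$\theta(\xi)$ converges by the remark at the end of \S\ref{section:conv}.  There is
a real analytic arc $\xi(r)$ through $q$ on which $G(Z(0,\xi))=\pm r^d$, with $d$
equal to $1$ or $2$.  Restricting to it, we see that $\nu'$ converges.

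The right side of \eqref{eq:flow} is now a real analytic map near
$[0,1]\times\{q\}$.  By the last assertion of Lemma \ref{convlemma}, it agrees with
$Z$ to infinite order at all nearby points of $K$.  Likewise
$\nu(G(Z(0,\cdot)))$ agrees with $H$ to infinite order along $\Gamma$ near $q$.  The
differential of $u$ at $(t,F_t(\xi))$ is determined by $Z(t,\xi)$ and $H(\xi)$,
through $u_z=p-\rho_z$ and $\dot{u}=H$.  By the inverse function theorem, near each
point of $K'$ there is thus a real analytic $1$-form that agrees with $du$ to
infinite order along $K'$.  This form is closed.  Its primitive with the correct
value at the point agrees with $u$ to infinite order along $K'$, because $K'$ is
locally connected by piecewise smooth arcs.

These primitives have the same germs at common points of $K'$.  They define a real
analytic function $\tilde{u}$ near $K'$ such that $u-\tilde{u}$ is flat on $K'$.  By
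the identity theorem, $\tilde{u}$ satisfies \eqref{eq:geod} near $K'$ and has
boundary values $\varphi_0$ and $\varphi_1$.

It remains to show that $u=\tilde{u}$.  The velocity $\tilde{H}$ of $\tilde{u}$ agrees
with $H$ to infinite order on $\Gamma$.  By the implicit function theorem and the
Morse lemma, $\Gamma$ has arbitrarily small compact neighbourhoods $N$ in which it is
the zero set of both $H$ and $\tilde{H}$.  Both functions are bounded away from zero
on $\partial N$, and each is preserved by its own flow.  Hence the orbits of either
flow that start close to $\Gamma$ stay in $N$ for all time.  So through every point
close to $K'$ there pass a complete leaf of $u$ and a complete leaf of $\tilde{u}$,
both staying over a compact part of the domain of $\tilde{u}$.  Applying
\eqref{eq:compare} in both directions gives $u=\tilde{u}$ near $K'$.
\end{proof}

\section{Smoothness of short geodesics} \label{section:smooth}

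For the examples we need smooth geodesics with prescribed endpoints.  We start
from the following case of the main theorem of \cite{CFH}.

\begin{thm}[Chen, Feldman and Hu] \label{cfhthm}
Let $(X,\omega)$ be a compact K\"ahler manifold.  If $\norm{\varphi_1}_{C^5}$ is small
enough, then $0$ and $\varphi_1$ are joined by a $C^4$ geodesic $u$, and
$\norm{u}_{C^4}\leq C\norm{\varphi_1}_{C^5}$.
\end{thm}

By \cite{Hu}, such a geodesic need not be smooth.  We show that on $(\bP^1)^n$ it
is smooth when its flow has no exponential growth.  The use of a scale of weights
is borrowed from the theory of center manifolds, see Vanderbauwhede and van Gils
\cite{VvG}.

\begin{prop} \label{smoothprop}
Let $\varphi$ be a real analytic function on $X=(\bP^1)^n$.  For all sufficiently
small $\epsilon$, the $C^4$ geodesic $u$ from $0$ to $\epsilon\varphi$ has the
following property.  If $\norm{d\psi_s(q)}=e^{o(\abs{s})}$ as $s\to\pm\infty$ for
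each $q\in X$, then $u$ is smooth.
\end{prop}

\begin{proof}
For $n=1$, the map
\begin{equation*}
(z,p)\mapsto\bigl(p+z-z^2p,\ i(p-z+z^2p),\ 2zp-1\bigr)
\end{equation*}
identifies $W$ with the quadric $\zeta_1^2+\zeta_2^2+\zeta_3^2=1$, and $\Lambda_0$ with
its real points.  Taking products, we regard $W$ as a submanifold of $\C^{3n}$, with
$\Lambda_0\subset\R^{3n}$.  The manifold $\Lambda_1$ is an $O(\epsilon)$ perturbation of
$\Lambda_0$.  It therefore lies in a graph $\Im\zeta=J(\Re\zeta)$, where $J$ is smooth,
compactly supported, and $\norm{J}_{C^2}=O(\epsilon)$.

Let $S=\{0\leq t\leq1,\ \abs{s}\leq1\}$.  Let $\sE_\delta$ be the space of holomorphic
maps $Y\colon\Sigma\to\C^{3n}$ with finite norm
\begin{equation*}
\sup_{j\in\Z}e^{-\delta\abs{j}}\norm{Y}_{C^{1/2}(S+ij)}.
\end{equation*}
Given $g\colon\R\to\R^{3n}$ with the analogous norm finite, let $\sK g$ be the
holomorphic map that vanishes at $0$, and whose imaginary part is the Poisson
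integral of $0$ on $t=0$ and $g$ on $t=1$.  The operator $\sK$ is bounded into
$\sE_\delta$, uniformly for $1\leq\delta\leq2$.  Indeed, the Poisson kernel of the strip
decays like $e^{-\pi\abs{s}}$, which bounds the imaginary part.  Integrating the
derivative along $t=\frac12$ bounds the real part there, and Privalov's theorem gives
the local H\"older estimates.  Put
\begin{equation*}
A_q(s)=dJ\bigl(\Re\zeta_q(1+is)\bigr),\qquad
T_qY=\sK\bigl(A_q\Re Y(1+i\,\cdot)\bigr).
\end{equation*}
By Theorem \ref{cfhthm}, $A_q$ and its derivative in $s$ are $O(\epsilon)$.  We take
$\epsilon$ so small that $\norm{T_q}\leq\frac12$ on $\sE_\delta$ for $1\leq\delta\leq2$,
and we let $R_q=(I-T_q)^{-1}$.

The growth hypothesis is automatically uniform.  Given $\delta>0$, each $q$ has a
neighbourhood on which $\norm{d\psi_N}<e^{\delta N}$ for some integer $N\geq1$.
Finitely many of these cover $X$.  Cutting orbits into the corresponding pieces, and
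arguing in the same way for negative times, we get
$\sup_X\norm{d\psi_j}\leq C_\delta e^{\delta\abs{j}}$.

Let $Y$ be the derivative of $\zeta_q$ in a direction $e\in T_qX$.  By
\eqref{eq:leaf}, $Y\in\sE_1$.  It is real on $t=0$, and $\Im Y=A_q\Re Y$ on $t=1$.  The
Phragm\'en--Lindel\"of principle gives $Y=Y(0)+T_qY$, that is,
\begin{equation} \label{eq:resolvent}
Y=R_q\bigl(dZ(0,q)e\bigr).
\end{equation}
Note that $Z(0,\cdot)$ is the standard smooth embedding of $X$ in $\R^{3n}$.

We prove by induction that $q\mapsto\zeta_q|_S$ is a $C^k$ map into $C^{1/2}(S)$.  This
holds for $k=1$.  If it holds for $k$, then $\psi_1$ and $\psi_{-1}$ are $C^k$.  The chain
rule and the uniform bound on $d\psi_j$ show that $\norm{\psi_j}_{C^k}$ also grows
subexponentially.  Since $A_q(s+j)=A_{\psi_j(q)}(s)$, the operator
$T_q\colon\sE_\delta\to\sE_{\delta'}$ is a $C^k$ function of $q$ whenever
$1\leq\delta<\delta'\leq2$.  Now use the identity
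$R_q-R_{q'}=R_q(T_q-T_{q'})R_{q'}$, with intermediate weights between the factors.  It
shows that $R_q\colon\sE_\delta\to\sE_{\delta'}$ is continuous, then that it has
derivative $R\,(dT)\,R$, and by repetition that it is $C^k$.  By \eqref{eq:resolvent}, the
first derivatives of $\zeta_q$ are $C^k$ in $q$.  This completes the induction.

By the remark following \eqref{eq:reflect}, $Z$ is smooth on $[0,1]\times X$.  Hence so
are the derivatives of $u$ along $X$.  In particular $H$ is smooth, and then $\dot{u}$ is
smooth by \eqref{eq:ham}.
\end{proof}

\section{Examples} \label{section:examples}

Example \ref{example:saddle} shows that geodesics with saddles occur in Theorem
\ref{mainthm}.  Examples \ref{example:sphere} and \ref{example:product} prove the two
parts of Theorem \ref{counterthm}.  On $\bP^1$ we write
$m(z)=\abs{z}^2/(1+\abs{z}^2)$.

\begin{example} \label{example:saddle}
Let $H$ be any real analytic Morse function on a compact Riemann surface.  By the
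Cauchy--Kovalevskaya theorem, \eqref{eq:geod} has a solution $v$ for small $t$ with
$v(0,\cdot)=0$ and velocity $H$.  For small $\epsilon$, the endpoints of the geodesic
$v(\epsilon t,\cdot)$ differ by the Morse function $\epsilon H+O(\epsilon^2)$.
\end{example}

\begin{example} \label{example:sphere}
Let $\varphi$ be the function \eqref{eq:phi}.  With $\theta=\arg z$,
\begin{equation} \label{eq:monotone}
\varphi=m^2+\tfrac12m^2(1-m)^2\cos2\theta,
\qquad
\frac{\partial\varphi}{\partial m}\geq m.
\end{equation}
So its only critical points are $0$ and $\infty$, and the one at $\infty$ is
nondegenerate.  Let $u$ be the $C^4$ geodesic from $0$ to $\epsilon\varphi$.  By Lemma
\ref{critlemma}, $H$ has no critical points other than $0$ and $\infty$.  These must be
its two extrema, so the eigenvalues of $V$ there are imaginary or zero.  Every other
orbit is closed.  The derivative of the flow over a period preserves $V$ and the area,
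so it is unipotent.  Thus $d\psi_s(q)$ grows at most linearly for each $q$, and $u$ is
smooth by Proposition \ref{smoothprop}.  By Theorem \ref{levelthm}, it is real analytic
outside $[0,1]\times\{0\}$.

Write the Taylor series of $\Phi=\log(1+\abs{z}^2)+u$ at $z=0$ as
\begin{equation*}
A(t,z)+B(t,z)\bar{z}+O(\bar{z}^2).
\end{equation*}
The boundary conditions give
\begin{equation*}
A(0,z)=A(1,z)=0,\qquad B(0,z)=z,\qquad B(1,z)=z+\tfrac{\epsilon}{4}z^3.
\end{equation*}
The function $b(t)=B_z(t,0)$ is positive, and $\dot{B}(t,0)=0$ since the leaf through $0$
is constant.  The terms of \eqref{eq:geod} free of $\bar{z}$ give
$\ddot{A}B_z=\dot{A}_z\dot{B}$.  If $A_k(t)z^k$ were the lowest nonzero term of $A$, we
would have $\ddot{A}_kb=k\dot{A}_k\dot{b}$.  Then $\dot{A}_k$ is a constant multiple of
$b^k$, and the boundary conditions force $A_k=0$.  Hence $A=0$.

The terms linear in $\bar{z}$ now give $\ddot{B}B_z=\dot{B}_z\dot{B}$.  Thus the formal
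series $v(z)=\dot{B}/B_z$ does not depend on $t$, and $B(t,\cdot)$ is the flow of the
vector field $v\,\partial/\partial z$.  The number $v'(0)=\dot{b}/b$ is real and
$b(0)=b(1)$, so $v'(0)=0$.

If $u$ were real analytic at some point $(t,0)$, then $v$ would converge.  All fractional
iterates of the polynomial $z+\frac{\epsilon}{4}z^3$ would then converge near $0$.  But
Szekeres \cite{Szekeres} and Baker \cite{Baker} proved that for an entire function
$z+O(z^2)$ other than the identity, the formal fractional iterates tangent to the identity
cannot all converge.  This proves part (i) of Theorem \ref{counterthm}.
\end{example}

\begin{example} \label{example:product}
On $\bP^1\times\bP^1$ with coordinates $(z,w)$, let $u$ be the $C^4$ geodesic from $0$ to
\begin{equation*}
\epsilon\Bigl(\varphi(z)+\bigl(m(w)-\tfrac12\bigr)^2m(z)\Bigr).
\end{equation*}
By uniqueness, $u$ is invariant under rotations of $w$ and under $w\mapsto1/w$.  Regard
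$\Phi=\log(1+\abs{z}^2)+\log(1+\abs{w}^2)+u$ as a function of $t$, $z$ and
$r=\log\abs{w}^2$.  It is strictly convex in $r$.  For $0<\mu<1$ put
\begin{equation*}
\Phi^\mu(t,z)=\min_r\bigl(\Phi(t,z,r)-\mu r\bigr).
\end{equation*}
The complex Hessian of $\Phi^\mu$ is the Schur complement of $\Phi_{rr}$ in that of $\Phi$.
So $\Phi^\mu$ defines a $C^4$ geodesic on $\bP^1$.  Its velocity is $H(\cdot,w)$, where
$m(w)=\mu$.  At each point, the differential of the difference of its endpoints is
$\epsilon(d\varphi+c\,dm)$ for some $c\geq0$.  By symmetry, the restrictions of $u$ to $w=0$
and $w=\infty$ are also geodesics, with $c=\frac14$.  By \eqref{eq:monotone} and Lemma
\ref{critlemma}, each function $H(\cdot,w)$ therefore has just the two critical points $0$
and $\infty$.

The flow $\psi_s$ preserves $m(w)$.  It moves $z$ by the flow of $H(\cdot,w)$, and it rotates
$w$.  In a rotation invariant frame, the linearized flow along an orbit solves a block
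triangular system with periodic or constant coefficients.  The diagonal block in $z$ grows
at most linearly, as in Example \ref{example:sphere}.  The remaining diagonal blocks are
trivial, or form a rotation if $w$ is $0$ or $\infty$.  Hence $d\psi_s(q)$ grows at most
polynomially, and $u$ is smooth by Proposition \ref{smoothprop}.  For $\mu=\frac12$ the
minimum is attained at $r=0$.  So $u(t,z,1)$ is the geodesic of Example
\ref{example:sphere}, and $u$ is not real analytic.

Now pull back by the holomorphic map $(\tau,z,w)\mapsto(\tau,z,e^\tau w)$.  We get the smooth
geodesic
\begin{equation*}
u(t,z,e^tw)+\log\bigl(1+(e^{2t}-1)m(w)\bigr),
\end{equation*}
which has real analytic endpoints and is not real analytic.  It starts at $0$.  For small
$\epsilon$, its other endpoint has positive derivative with respect to $m(w)\in[0,1]$.  On
$w=0$ and $w=\infty$ this endpoint equals the Morse function $\epsilon(\varphi+m/4)$, up to
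constants.  It is therefore a Morse function with four critical points.

For $n>2$, add the geodesic $\log(1+(e^{2t}-1)m)$ on each further factor.  This proves part
(ii) of Theorem \ref{counterthm}.
\end{example}

\end{document}
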